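# The exact $L^p$ range for strongly coupled elliptic systems with unbounded coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiuli, Lorenzi and Mangino proved that a class of strongly coupled elliptic systems with unbounded coefficients generate contraction semigroups on $L^p$, with the test functions as a core, for $p$ near $2$. We determine the exact set of exponents for which their theorem holds when $d,m\ge2$. It is an explicit open interval $(p_-,p_+)$. At both endpoints the theorem fails. Outside the closed interval there may be no semigroup at all, however slowly the coefficients grow. Inside the interval, for sectorial potentials, we prove a bounded $H^\infty$-calculus and maximal regularity, with the optimal angle in the symmetric case. We also improve the description of the domain.

## 1. Introduction

### Setting

For $u:\mathbb R^d\to\mathbb C^m$ let
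$$Lu=-\sum_{h,k=1}^dD_h(Q^{hk}D_ku)+Vu=-\operatorname{div}(\mathbf Q\nabla u)+Vu,\qquad Q^{hk}=q_{hk}I+A^{hk}.$$
Let $G=(g_{hk})$ be the symmetric part of the real matrix $Q=(q_{hk})$. For $\xi,\xi'\in(\mathbb C^m)^d$ put
$$(\mathbf Q\xi,\xi')=\sum_{h,k}(Q^{hk}\xi_k,\xi'_h),\qquad(\xi,\xi')_G=\sum_{h,k}g_{hk}(\xi_k,\xi_h'),$$
and define $(\mathbf A\xi,\xi')$ in the same way. For scalar $f$ write $|\nabla f|_G^2=(G\nabla f,\nabla f)$.

Fix $c_0,\alpha,\beta\ge0$ with $\alpha+\beta>0$. We use the following hypotheses.

**(H1)** The $q_{hk}$ and the complex matrices $A^{hk}$ are of class $C^1$. At each point $G$ is positive definite and, for all $z\in\mathbb C^d$ and all $\xi$,
$$|\operatorname{Im}(Qz,z)|\le c_0(Gz,z),\qquad 0\le\operatorname{Re}(\mathbf A\xi,\xi)\le\alpha|\xi|_G^2,\qquad|\operatorname{Im}(\mathbf A\xi,\xi)|\le\beta|\xi|_G^2 .$$

**(H2)** $V\in L^\infty_{\rm loc}$, and the least eigenvalue $v_*$ of $(V+V^*)/2$ is nonnegative.

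**(H3)** There is a locally Lipschitz $\varrho\ge0$, tending to $\infty$ at infinity, such that $|\nabla\varrho|_G^2\le C(1+v_*)$ and $e^{-a\varrho}|\nabla\varrho|_G$ is bounded for every $a>0$.

Sometimes we also assume

**(S)** $|\operatorname{Im}(V\zeta,\zeta)|\le c_V\operatorname{Re}(V\zeta,\zeta)$ for all $\zeta\in\mathbb C^m$.

The *symmetric case* is $c_0=\beta=0$ and $V=V^*$. The formal adjoint $L^\dagger$ has coefficients $(Q^{kh})^*$ and $V^*$, and satisfies the same hypotheses as $L$. We write $L_p$ for $L$ on the maximal domain
$$D(L_p)=\{u\in L^p\cap W^{2,p}_{\rm loc}:Lu\in L^p\},\qquad L^p=L^p(\mathbb R^d;\mathbb C^m).$$

### Known results

Angiuli, Lorenzi and Mangino [1] assume real coefficients and (H1)–(H2) with $\alpha=\beta=\mathscr C$. They also assume
$$|\nabla\psi|_G^2\le C(\psi\log\psi)^2\quad\text{for some positive }\psi\in C^1\text{ tending to }\infty. \tag{1.1}$$
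This implies (H3), with $\varrho=\log\log\max(\psi,e)$. For
$$\Big|\frac1p-\frac12\Big|\le\frac1{2(4\mathscr C+1)} \tag{1.2}$$
they prove that $-L_p$ generates a contraction semigroup and that $C_c^\infty$ is a core (Theorem 3.4). The semigroup is analytic under (S) (Theorem 3.6). For $\mathscr C<1/2$, under further conditions, they identify the domain (Theorem 4.2). Numbering and constants refer to the arXiv version.

The same authors treat bounded uniformly continuous diffusion coefficients, in nondivergence form, in [2]. In [3] they allow open sets, measurable coefficients and first-order terms. There they obtain quasi-contractivity of the form semigroup on a sufficient interval of exponents. They obtain an $H^\infty$-calculus when $\mathbf A=0$ and the diffusion and drift coefficients are bounded.

Algebraic conditions for $L^p$-dissipativity of systems are due to Cialdea and Maz'ya [9] and to Dindoš, Li and Pipher [13]. For bounded uniformly elliptic coefficients, Sobolev embeddings give semigroup bounds and a functional calculus at least for $|1/p-1/2|<1/d$; see [4, 5, 15]. Carbonaro and Dragičević established the calculus for symmetric contraction semigroups, with optimal angle $\arcsin|1-2/p|$ [6], and for scalar $p$-elliptic operators with bounded coefficients [7, 8]. See [16] for lower-order terms. These calculus results do not cover (H1), where the coefficients are unbounded and $L^\infty$-contractivity fails.

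### New results

Let $\tau\in(0,1)$ be the positive root of $(1+\alpha)\tau^2+2\beta\tau=1$, and put
$$\tau=\frac1{\beta+\sqrt{\beta^2+\alpha+1}},\qquad \sigma_*=\frac{2\tau}{1+\tau^2},\qquad p_\pm=\frac2{1\mp\sigma_*}.$$
Thus $p_-<p<p_+$ means $|1-2/p|<\sigma_*$.

Write $\Sigma_\vartheta=\{z\neq0:|\arg z|<\vartheta\}$. An operator $T$ has a *bounded $H^\infty$-calculus of angle at most $\phi$* if it is sectorial of angle at most $\phi$ and, for each $\vartheta>\phi$,
$$\|\Psi(T)\|\le C_\vartheta\sup_{\Sigma_\vartheta}|\Psi|$$
for all bounded holomorphic $\Psi$ on $\Sigma_\vartheta$ with power decay at $0$ and $\infty$.

**Theorem 1.** *Assume (H1)–(H3) and let $p_-<p<p_+$.*

*(a) $-L_p$ generates a $C_0$-semigroup of contractions, and $C_c^\infty$ is a core. These semigroups are consistent. They extend to $C_0$-semigroups of contractions on $L^{p_\pm}$, whose generators extend $-L|_{C_c^\infty}$.*

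*(b) Under (S), $L_p$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$. The angle and bounds depend only on $p,\alpha,\beta,c_0,c_V$. In particular the semigroup is analytic, and $L_p$ has maximal $L^s$-regularity on bounded time intervals for $1<s<\infty$.*

*(c) In the symmetric case the angle of the calculus is at most*
$$\phi_p=\arcsin\Big(\frac{2+\alpha}{2\sqrt{1+\alpha}}\,\Big|1-\frac2p\Big|\Big).$$

For real coefficients the semigroups preserve real functions, so (a) also holds in $L^p(\mathbb R^d;\mathbb R^m)$.

To state sharpness, let $\mathrm{Ap}_p(L)$ be the set of $\lambda\in\mathbb C$ with
$$\inf\{\|(L-\lambda)u\|_p:u\in C_c^\infty,\ \|u\|_p=1\}=0.$$
This set is closed and lies in the spectrum of every extension of $L|_{C_c^\infty}$ in $L^p$.

**Theorem 2.** *Let $d,m\ge2$. There are operators with smooth real coefficients, satisfying (H1) with $c_0=0$, (H2), (S) and (1.1), with the following properties.*

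*(a) Let $\Gamma:[0,\infty)\to[1,\infty)$ be any function tending to $\infty$. There is one operator $L$, with $V=0$ and $I\le G(x)\le\Gamma(|x|)I$, such that:*

- *$\mathrm{Ap}_p(L)=\mathbb C$ for every $p\in(1,\infty)\setminus[p_-,p_+]$. So no extension of $-L|_{C_c^\infty}$ generates a $C_0$-semigroup on these spaces.*
- *$\mathrm{Ap}_{p_\pm}(L)=\{\operatorname{Re}\lambda\ge0\}$. So the endpoint semigroups are not analytic.*
- *If $\beta=0$ and $p_-<p<p_+$, the spectrum of $L_p$ is $\{|\arg\lambda|\le\phi_p\}\cup\{0\}$.*

*(b) There is an operator $L$, with scalar potential $V\ge1$, such that $1+L_{p_+}$ is not injective and $(1+L^\dagger)C_c^\infty$ is not dense in $L^{p_-}$.*

Hence, for $d,m\geq 2$, **the conclusion of [1, Theorem 3.4] holds for the whole class if and only if $p_-<p<p_+$**. The same is true of analyticity, and the angle $\phi_p$ is optimal. Applying Theorem 2(a) to $L+1$ also shows that no interval valid for the class of [3], with coupling constant $\alpha=\beta$, can exceed $[p_-,p_+]$. Individual operators may of course do better.

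For $\alpha=\beta=\mathscr C$ we have $\tau+1/\tau<2\mathscr C+2$, so $\sigma_*>1/(\mathscr C+1)$. The new range is therefore always strictly larger than (1.2). Rounded values are:

| $\mathscr C$ | range (1.2) | exact range |
|---|---|---|
| $0.1$ | $[1.167,\ 7]$ | $(1.005,\ 197.7)$ |
| $1$ | $[1.667,\ 2.5]$ | $(1.215,\ 5.643)$ |
| $10$ | $[1.952,\ 2.05]$ | $(1.823,\ 2.215)$ |

Hypothesis (H3) is also weaker than (1.1). For $G=(1+|x|^2)^{a/2}I$, condition (1.1) forces $a\le2$. In contrast, (H3) holds for any $a$ if $v_*\ge|x|^b$ with $b>\max(a-2,0)$: take for $\varrho$ a small power of $1+|x|^2$.

For the last result put
$$\Lambda=\sqrt{1+c_0^2}+\alpha+\beta,\qquad\tau_r=\frac{\sqrt{r-1}-1}{\sqrt{r-1}+1},\qquad\delta_r=1-\frac{2\beta|\tau_r|+\alpha\tau_r^2}{1-\tau_r^2}.$$
Since $1-2/r=2\tau_r/(1+\tau_r^2)$, we have $\delta_r>0$ exactly when $p_-<r<p_+$.

**Theorem 3.** *Assume (H1)–(H3). Suppose that $0\le v\in C^1$ satisfies $v\le v_*$, $|V|\le C(1+v)$ and $|\nabla v|_G\le\gamma v^{3/2}+C_\gamma$. If*
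$$(p-1)\gamma^2\big[\Lambda^2+(p-2)_+(\tfrac\alpha2+\beta)^2\big]<4\delta_p, \tag{1.3}$$
*then $D(L_p)=\{u\in W^{2,p}_{\rm loc}:\ u,\ vu,\ \operatorname{div}(\mathbf Q\nabla u)\in L^p\}$.*

There is no smallness condition on $\alpha$, $\beta$ or $C_\gamma$. If $\gamma$ can be taken arbitrarily small, the conclusion holds on all of $(p_-,p_+)$. As $\alpha,\beta,c_0\to0$, (1.3) becomes Okazawa's scalar condition $\gamma^2<4/(p-1)$ [18]. We do not claim that (1.3) is optimal.

### Tools

Besides standard semigroup theory and regularity for smooth strongly elliptic Dirichlet problems, we use the Dore–Venni theorem [14] and the following local regularity result [1, Proposition 2.1(iv)]. Complex systems are covered by identifying $\mathbb C^m$ with $\mathbb R^{2m}$.

**(R)** *Assume (H1)–(H2) and $1<s<\infty$. If $u,f\in L^s_{\rm loc}$ and $\int(u,L^\dagger\varphi)=\int(f,\varphi)$ for all $\varphi\in C_c^\infty$, then $u\in W^{2,s}_{\rm loc}$, and hence $Lu=f$.*

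In particular $L_p$ is the adjoint of $L^\dagger|_{C_c^\infty}$ in $L^{p'}$, so it is closed.

## 2. Pointwise inequalities

Fix $x$ and write $(\mathbf Q\xi,\xi')=(M\xi,\xi')_G$. By (H1),
$$M=K_0+H+K,\qquad I\le H\le(1+\alpha)I,\qquad\|K_0\|\le c_0,\qquad\|K\|\le\beta .$$
Here $H$ is self-adjoint and $K_0,K$ are skew-adjoint for $(\cdot,\cdot)_G$. The operator $K_0$ comes from the antisymmetric part of $Q$, so it acts on the index $h$ by a real matrix. Note that $\|M\|\le\Lambda$.

For a unit vector $\omega\in\mathbb C^m$ define real-linear maps
$$(P\xi)_h=\operatorname{Re}(\xi_h,\omega)\,\omega,\qquad P^\perp=I-P,\qquad R=2P-I,\qquad T_r=I+(r-2)P .$$
The map $P$ is an orthogonal projection for $\operatorname{Re}(\cdot,\cdot)_G$ and commutes with $K_0$. The map $R$ is an isometry.

The next lemma verifies the strong $r$-ellipticity condition of [13], relative to $G$. For $\beta=0$ its threshold agrees with the eigenvalue criterion of [9] for ordinary differential systems.

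**Lemma 4.** *For $1<r<\infty$,*
$$\operatorname{Re}(\mathbf Q\xi,T_r\xi)\ge\delta_r\big((r-1)|P\xi|_G^2+|P^\perp\xi|_G^2\big).$$

*Proof.* Let $t=\tau_r$ and write $\xi=w-tRw$. Since $\sqrt{r-1}=(1+t)/(1-t)$, we have $T_r\xi=\sqrt{r-1}\,(w+tRw)$.

The term $\operatorname{Re}(K_0\xi,T_r\xi)_G$ vanishes, because $K_0$ is skew and commutes with the symmetric map $T_r$. Therefore
$$\frac{\operatorname{Re}(\mathbf Q\xi,T_r\xi)}{\sqrt{r-1}}=(Hw,w)_G-t^2(HRw,Rw)_G+2t\operatorname{Re}(Kw,Rw)_G\ge\big(1-(1+\alpha)t^2-2\beta|t|\big)|w|_G^2 .$$
Finally,
$$(r-1)|P\xi|_G^2+|P^\perp\xi|_G^2=\operatorname{Re}(\xi,T_r\xi)_G=\sqrt{r-1}\,(1-t^2)|w|_G^2.\qquad∎$$

**Lemma 5.** *Let $p_-<p<p_+$. Choose $\theta_0$ in one of three ways:*

1. *$\theta_0=0$;*
2. *under (S), $\theta_0>0$ sufficiently small in terms of $p,\alpha,\beta,c_0,c_V$;*
3. *in the symmetric case, any $\theta_0\in(0,\pi/2-\phi_p)$.*

*Then there is $c>0$, depending only on these parameters, such that for $|\theta|\le\theta_0$ and all $r$ between $p$ and $p'$,*
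$$\operatorname{Re}e^{i\theta}(\mathbf Q\xi,T_r\xi)\ge c|\xi|_G^2,\qquad\operatorname{Re}e^{i\theta}(V\zeta,\zeta)\ge c\operatorname{Re}(V\zeta,\zeta).$$

*Proof.* Case 1 follows from Lemma 4, since $\delta_r\ge\delta_p>0$. Case 2 follows from case 1, from $|(\mathbf Q\xi,T_r\xi)|\le\Lambda\max(1,r-1)|\xi|_G^2$, and from (S).

In case 3 we have $M=H$ and $\sigma_*=2\sqrt{1+\alpha}/(2+\alpha)$. The inequality $(H-1)(1+\alpha-H)\ge0$ gives
$$|H\xi|_G^2+(1+\alpha)|\xi|_G^2\le(2+\alpha)(H\xi,\xi)_G.$$
This yields Kantorovich's inequality $\sigma_*|H\xi|_G|\xi|_G\le(H\xi,\xi)_G$. Since $T_r=\frac r2\big(I+(1-\frac2r)R\big)$, we get
$$\operatorname{Re}e^{i\theta}(H\xi,T_r\xi)_G\ge\frac r2\Big(\cos\theta-\frac{|1-2/r|}{\sigma_*}\Big)(H\xi,\xi)_G\ge\frac12(\cos\theta_0-\sin\phi_p)|\xi|_G^2 .$$
The inequality for $V$ is clear. ∎

For $\varepsilon>0$ and $u\in C^1$ put $|u|_\varepsilon=(|u|^2+\varepsilon^2)^{1/2}$. Take $\omega=u/|u|$, and any unit vector where $u=0$. The chain rule gives
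$$\nabla(|u|_\varepsilon^{r-2}u)=|u|_\varepsilon^{r-2}\,T_s\nabla u,\qquad s=2+(r-2)\frac{|u|^2}{|u|_\varepsilon^2}. \tag{2.1}$$
Set
$$\mathfrak b(u,w)=(\mathbf Q\nabla u,\nabla w)+(Vu,w),\qquad E_u=|\nabla u|_G^2+\operatorname{Re}(Vu,u).$$
The exponent $s$ in (2.1) lies between $2$ and $r$. So, in the situation of Lemma 5, every locally Lipschitz $h\ge0$ satisfies the pointwise inequality
$$\operatorname{Re}e^{i\theta}\mathfrak b\big(u,h|u|_\varepsilon^{r-2}u\big)\ge|u|_\varepsilon^{r-2}\Big(c\,hE_u-\Lambda|u|\,|\nabla u|_G|\nabla h|_G\Big). \tag{2.2}$$

## 3. Generation: proof of Theorem 1(a)

Fix $p\in(p_-,p_+)$ and $\theta_0$ as in Lemma 5.

**Step 1: a resolvent estimate.** For $u\in C_c^\infty$, pair $e^{i\theta}(\lambda+L)u$ with $|u|_\varepsilon^{p-2}u$. Use (2.2) with $h=1$, let $\varepsilon\to0$, and apply Hölder's inequality. This gives
$$\operatorname{Re}(e^{i\theta}\lambda)\,\|u\|_p\le\|(\lambda+L)u\|_p,\qquad|\theta|\le\theta_0,\ \lambda\in\mathbb C. \tag{3.1}$$

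**Step 2: $1+L_p$ is injective.** Let $u\in D(L_p)$ satisfy $u+Lu=0$. Iterating (R) and the Sobolev embedding gives $u\in W^{2,s}_{\rm loc}$ for all $s<\infty$. In particular $u\in C^1$.

Let $\chi\ge0$ be Lipschitz with compact support, and test the equation with $\chi^2|u|_\varepsilon^{p-2}u$. Use (2.2) with $\theta=0$, absorb the gradient term by Young's inequality, and let $\varepsilon\to0$. We obtain
$$\int(1+v_*)\chi^2|u|^p\le C\int|\nabla\chi|_G^2|u|^p .$$

Following Agmon's exponential weight method, take $\chi=(e^{-a\varrho}-e^{-an})_+$ and let $n\to\infty$. Then
$$J:=\int(1+v_*)e^{-2a\varrho}|u|^p\le Ca^2\int e^{-2a\varrho}|\nabla\varrho|_G^2|u|^p .$$
By (H3) the right side is finite, and it is at most $C'a^2J$ with $C'$ independent of $a$. For small $a$ this forces $J=0$, so $u=0$.

**Step 3: generation and core.** Step 2 also applies to $L^\dagger$ in $L^{p'}$. Together with (R), it shows that $(1+L)C_c^\infty$ is dense in $L^p$.

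Let $\overline L$ be the closure of $L|_{C_c^\infty}$ in $L^p$. By (3.1) and the Lumer–Phillips theorem, $-\overline L$ generates a contraction semigroup. Now $\overline L\subset L_p$, the operator $1+\overline L$ is surjective, and $1+L_p$ is injective. Hence $\overline L=L_p$.

Thus (3.1) holds on $D(L_p)$. By the method of continuity, $\lambda+L_p$ is invertible for every $\lambda\in\Sigma_{\pi/2+\theta_0}$, and $L_p$ is sectorial of angle at most $\pi/2-\theta_0$.

**Step 4: smooth approximation and consistency.** Convolve all coefficients with a nonnegative mollifier at scale $1/n$. The inequalities in (H1), (H2) and (S) are families of linear inequalities in the coefficients. They therefore persist with the same constants, and so does symmetry. Hence Lemma 5 and (2.2) hold uniformly in $n$, with $G$ replaced by its mollification.

Let $L_{(n)}$ be the resulting operator in $L^2(B_n)$ with Dirichlet conditions, where $B_n=\{|x|<n\}$. Take $f\in C_c^\infty$, $n$ large and $\lambda\in\Sigma_{\pi/2+\theta_0}$. The function $u_n=(\lambda+L_{(n)})^{-1}f$ is smooth on $\overline{B_n}$ and vanishes on $\partial B_n$. So Step 1 applies to it and gives
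$$\|u_n\|_p\le\|f\|_p\Big/\max_{|\theta|\le\theta_0}\operatorname{Re}(e^{i\theta}\lambda). \tag{3.2}$$

Extend $u_n$ by zero. For $\varphi\in C_c^\infty$ we have $L_{(n)}^\dagger\varphi\to L^\dagger\varphi$ in $L^{p'}$. By (R), every weak limit point $u$ of $(u_n)$ lies in $D(L_p)$ and solves $(\lambda+L)u=f$. Therefore
$$(\lambda+L_{(n)})^{-1}f\rightharpoonup(\lambda+L_p)^{-1}f\quad\text{weakly in }L^p. \tag{3.3}$$
The left side does not depend on $p$. Hence the resolvents for $\lambda>0$ are consistent, and so are the semigroups, which we denote by $S(t)$.

**Step 5: endpoints.** For $\varphi\in C_c^\infty$ and $p_-<p<p_+$ we have
$$\|S(t)\varphi\|_p\le\|\varphi\|_p,\qquad\|S(t)\varphi-\varphi\|_p\le t\|L\varphi\|_p.$$
By Fatou's lemma both inequalities hold for $p=p_\pm$. By density, $S$ extends to a $C_0$-semigroup of contractions on $L^{p_\pm}$. The identity $S(t)\varphi-\varphi=-\int_0^tS(s)L\varphi\,ds$ shows that its generator extends $-L|_{C_c^\infty}$. ∎

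## 4. Functional calculus: proof of Theorem 1(b) and (c)

Fix $\theta_0>0$ as in case 2 or 3 of Lemma 5. We use the heat-flow method of Carbonaro and Dragičević [6, 7]. The function $X^2N^\sigma$ below is a smooth substitute for the mixed term in the Nazarov–Treil Bellman function [17]. All constants in this section are independent of $n$, $d$ and $m$.

**Lemma 6.** *For $f,g\in C_c^\infty(B_n)$ and $|\theta|\le\theta_0$,*
$$\int_0^\infty\big|\langle L_{(n)}e^{-te^{i\theta}L_{(n)}}f,g\rangle\big|\,dt\le C\|f\|_p\|g\|_{p'} .$$

*Proof.* Passing to the adjoint if necessary, assume $p\ge2$, and write $q=p'$. Put
$$u=e^{-te^{i\theta}L_{(n)}}f,\qquad w=e^{-te^{-i\theta}L_{(n)}^*}g .$$
Both are orbits of contraction semigroups on $L^2(B_n)$, by Lemma 5 with $r=2$. The data lie in the domains of all powers of the generators. Hence $u$ and $w$ are smooth on $[0,\infty)\times\overline{B_n}$ and vanish on $\partial B_n$.

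Below, $G$, $\mathfrak b$, $E_u$ and $E_w$ refer to the mollified coefficients, and space integrals are over $B_n$. By (H1) and (S),
$$\big|\langle L_{(n)}e^{-2te^{i\theta}L_{(n)}}f,g\rangle\big|=\Big|\int\mathfrak b(u,w)\Big|\le C\int E_u^{1/2}E_w^{1/2}. \tag{4.1}$$

Set $X=|u|_\varepsilon$, $Y=|w|_\varepsilon$ and $\sigma=1-2/p$. Define
$$N=X^p+Y^q,\qquad\mathcal D=X^{p-2}E_u+Y^{q-2}E_w,\qquad\mathcal E=N^\sigma E_u,\qquad Z=X^{p-1}E_u^{1/2}+Y^{q-1}E_w^{1/2}.$$
We have $|\nabla X|_G\le E_u^{1/2}$ and $|\nabla Y|_G\le E_w^{1/2}$. With the Cauchy–Schwarz inequality this gives
$$X\le N^{1/p},\qquad|\nabla N|_G\le pZ,\qquad Z\le(N\mathcal D)^{1/2}. \tag{4.2}$$

For smooth $h\ge0$ and $r\in\{2,p\}$, integration by parts and (2.2) give
$$-\int h\,\partial_tX^r\ge rc\int hX^{r-2}E_u-r\Lambda\int X^{r-1}E_u^{1/2}|\nabla h|_G. \tag{4.3}$$
The same holds for $Y$ and $w$ with $r=q$. Adding the cases $r=p$ and $r=q$, we get
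$$-\int h\,\partial_tN\ge c\int h\mathcal D-p\Lambda\int Z|\nabla h|_G. \tag{4.4}$$
In particular, $h=1$ gives $\int_0^\infty\!\!\int\mathcal D\le C\int N|_{t=0}$.

To estimate $\mathcal E$, write
$$\partial_t(X^2N^\sigma)=N^\sigma\,\partial_tX^2+\sigma h_0\,\partial_tN,\qquad h_0=X^2N^{-2/p}.$$
From (4.2) and $\frac12-\frac1p=\frac\sigma2$ we obtain
$$XE_u^{1/2}|\nabla N^\sigma|_G\le p\,(\mathcal E\mathcal D)^{1/2}$$
and
$$Z|\nabla h_0|_G\le Z\big(2N^{-1/p}E_u^{1/2}+2Z/N\big)\le2(\mathcal E\mathcal D)^{1/2}+2\mathcal D .$$
Apply (4.3) with $r=2$ and $h=N^\sigma$, and (4.4) with $h=h_0$. Young's inequality then gives
$$-\frac d{dt}\int X^2N^\sigma\ge c\int\mathcal E-C\int\mathcal D .$$
Since $0\le X^2N^\sigma\le N$, it follows that $\int_0^\infty\!\!\int\mathcal E\le C\int N|_{t=0}$.

Finally, $q\sigma=2-q$, so $N^{-\sigma}\le Y^{q-2}$. Hence
$$2E_u^{1/2}E_w^{1/2}\le N^\sigma E_u+N^{-\sigma}E_w\le\mathcal E+\mathcal D .$$
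Integrate (4.1) in $t$ and let $\varepsilon\to0$. This bounds the integral in the lemma by $C(\|f\|_p^p+\|g\|_q^q)$. Normalizing $f$ and $g$ finishes the proof. ∎

That such an estimate implies a functional calculus is due to Cowling, Doust, McIntosh and Yagi [10]. We give a direct argument, because we need constants uniform in $n$.

Let $\pi/2-\theta_0<\nu<\min(\vartheta,\pi/2)$. Let $\Psi$ be bounded and holomorphic on $\Sigma_\vartheta$ with power decay at $0$ and $\infty$. Write $T=L_{(n)}$. By Cauchy's theorem, $\int_{\partial\Sigma_\nu}\Psi(z)(z+T)^{-1}dz=0$. Subtracting this from the Dunford integral gives
$$\Psi(T)=\frac1{\pi i}\int_{\partial\Sigma_\nu}\Psi(z)\,T(z-T)^{-1}(z+T)^{-1}\,dz .$$

For $\arg z=\pm\nu$ put $\zeta_\pm=e^{\pm i\theta_0}$. Then
$$(T-z)^{-1}=\zeta_\pm\int_0^\infty e^{t\zeta_\pm z}e^{-t\zeta_\pm T}dt,\qquad(T+z)^{-1}=\int_0^\infty e^{-sz}e^{-sT}ds .$$
Moreover $|e^{t\zeta_\pm z}e^{-sz}|\le e^{-b(s+t)|z|}$, where $b=\min(\cos\nu,-\cos(\nu+\theta_0))>0$. Integrating first in $|z|$, we find
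$$|\langle\Psi(T)f,g\rangle|\le\frac{\|\Psi\|_\infty}{\pi b}\sum_\pm\int_0^\infty\!\!\int_0^\infty\frac{|\langle Te^{-(s+t\zeta_\pm)T}f,g\rangle|}{s+t}\,ds\,dt .$$

Substitute $(s,t)=(\rho(1-y),\rho y)$ with $0<y<1$, so that $ds\,dt/(s+t)=d\rho\,dy$. The number $1-y+y\zeta_\pm$ has argument in $[-\theta_0,\theta_0]$ and modulus at least $\cos\theta_0$. Lemma 6 therefore gives
$$|\langle\Psi(L_{(n)})f,g\rangle|\le C\|\Psi\|_\infty\|f\|_p\|g\|_{p'} .$$

By (3.2), (3.3) and dominated convergence in the Dunford integral, $\langle\Psi(L_{(n)})f,g\rangle\to\langle\Psi(L_p)f,g\rangle$ for $f,g\in C_c^\infty$. So $L_p$ has a bounded $H^\infty$-calculus of angle at most $\pi/2-\theta_0$. In the symmetric case, letting $\theta_0\uparrow\pi/2-\phi_p$ proves (c).

The result also applies with $V+I$ in place of $V$. So the invertible operator $1+L_p$ has bounded imaginary powers of angle less than $\pi/2$ on the UMD space $L^p$. By the Dore–Venni theorem [14], such an operator has maximal regularity. On bounded time intervals the shift by $1$ is immaterial, which completes (b). ∎

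## 5. Sharpness: proof of Theorem 2

The examples combine a rotating unit vector, as in De Giorgi's counterexample [12], with exponential volume growth. The latter produces parabolas in the $L^p$ spectrum, as on hyperbolic space [11]. We regard $\mathbb R^2$ as the first two coordinates of $\mathbb C^m$.

### An extremal matrix

Put $\kappa=1+\alpha/2$, $z_0=1/p_+$ and $\eta=\sqrt{z_0(1-z_0)}$. Let
$$B_\pm=\begin{pmatrix}\alpha/2&\alpha/2\pm\beta\\ \alpha/2\mp\beta&\alpha/2\end{pmatrix}.$$
For $\zeta\in\mathbb C^2$,
$$0\le\operatorname{Re}(B_\pm\zeta,\zeta)\le\alpha|\zeta|^2,\qquad|\operatorname{Im}(B_\pm\zeta,\zeta)|\le\beta|\zeta|^2. \tag{5.1}$$
For $z\in\mathbb C$ define $F^\pm(z)=(I+B_\pm)(-z,\eta)^T$ and
$$\mu_\pm(z)=(z-1)F_1^\pm(z)+\eta F_2^\pm(z)=\kappa\big(z(1-z)+\eta^2\big)-\frac{\alpha\eta}2\mp\beta\eta(1-2z). \tag{5.2}$$

We have $1-2z_0=2\tau/(1+\tau^2)$ and $2\eta=(1-\tau^2)/(1+\tau^2)$. Hence
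$$\mu_+(z_0)=\frac{\eta}{1+\tau^2}\big(1-(1+\alpha)\tau^2-2\beta\tau\big)=0 .$$
The other root is $z_1=1-z_0+2\beta\eta/\kappa>z_0$. Thus
$$\mu_+(z)=\kappa(z-z_0)(z_1-z),\qquad\mu_-(z)=\mu_+(1-z). \tag{5.3}$$
Comparing (5.2) and (5.3) at $z=0$ gives $(\frac\alpha2+\beta)\eta=\kappa\eta^2+\kappa z_0z_1$. Consequently
$$F_*:=F_1^+(z_0)=\kappa z_0(z_1-z_0)=z_0\,\mu_+'(z_0)>0. \tag{5.4}$$

### Proof of (a)

**The model operators.** On $\{x_1>0\}$ let
$$Q=G=\operatorname{diag}(x_1^2,\eta^2,1,\dots,1),\qquad\omega=(\cos x_2,\sin x_2),\qquad\omega^\perp=(-\sin x_2,\cos x_2).$$
Define $\mathbf A$ by
$$(\mathbf A\xi,\xi')=(B_\pm\ell\xi,\ell\xi'),\qquad\ell\xi=\big(x_1(\xi_1,\omega),\ \eta(\xi_2,\omega^\perp)\big)\in\mathbb C^2 .$$
Since $|\ell\xi|\le|\xi|_G$, (5.1) gives (H1). Call the resulting operators, with $V=0$, $L^\pm$.

For $u=x_1^{-z}\omega$ we have $\ell\nabla u=x_1^{-z}(-z,\eta)$. The flux $\mathbf Q\nabla u$ has first component $x_1^{1-z}F_1^\pm(z)\,\omega$, second component $\eta x_1^{-z}F_2^\pm(z)\,\omega^\perp$, and no others. Hence
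$$L^\pm(x_1^{-z}\omega)=\mu_\pm(z)\,x_1^{-z}\omega .$$

**Cutting off.** Fix a nonzero scalar $\varphi\in C_c^\infty((0,1)^d)$. For $\operatorname{Re}z=1/p$ put
$$u_n=x_1^{-z}\,\omega\;\varphi\Big(\frac{\log x_1}n,\frac{x_2}n,\dots,\frac{x_d}n\Big).$$
Its support is a compact subset of $\Pi_n=(1,e^n)\times(0,n)^{d-1}$ that does not depend on $z$. Also $\|u_n\|_p=n^{d/p}\|\varphi\|_p$.

In the variables $(\log x_1,x_2,\dots,x_d)$, the coefficients of $L^\pm$ are smooth periodic functions of $x_2$ alone. Every term of $(L^\pm-\mu_\pm(z))u_n$ contains a derivative of the cutoff. So this function is bounded by $C_zn^{-1}x_1^{-1/p}\mathbf 1_{\Pi_n}$, and
$$\|(L^\pm-\mu_\pm(z))u_n\|_p\le C_z'\,n^{-1}\|u_n\|_p. \tag{5.5}$$

**Gluing.** We may assume $\Gamma(s)\le1+s$. Enumerate all triples $(n,N,\pm)$ with $n\in\mathbb N$ and $N$ a positive rational. For each triple, transplant $NL^\pm$ from $\Pi_n$ to a box $b+\rho\Pi_n$. The transplanted coefficients are
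$$\tilde G(x)=N\rho^2G\big((x-b)/\rho\big),\qquad\tilde{\mathbf A}(x)=N\rho^2\mathbf A\big((x-b)/\rho\big).$$
First choose $\rho$ with $N\rho^2\eta^2\ge1$, so that $\tilde G\ge I$ on the box. Then choose the translations $b$ successively, so far out that the boxes are disjoint and locally finite and $\tilde G(x)\le\Gamma(|x|)I$ on each box.

In each box take a smooth compactly supported $\chi$ with $0\le\chi\le1$, equal to $1$ near the support of the transplanted $u_n$. Use the coefficients $\chi\tilde G+(1-\chi)I$ and $\chi\tilde{\mathbf A}$ in the box, and $I$ and $0$ outside all boxes.

This defines a smooth operator $L$ that satisfies (H1) and $I\le G\le\Gamma(|x|)I$. It satisfies (1.1) with $\psi=e+|x|^2$. By (5.5) and the closedness of $\mathrm{Ap}_p(L)$,
$$\mathrm{Ap}_p(L)\supset\overline{\{N\mu_\pm(1/p+iy):N>0,\ y\in\mathbb R\}}\qquad(1<p<\infty). \tag{5.6}$$

**The spectrum.** By (5.3),
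$$\kappa^{-1}\mu_+(\tfrac1p+iy)=(\tfrac1p-z_0)(z_1-\tfrac1p)+y^2+iy\,(z_0+z_1-\tfrac2p).$$

- If $p>p_+$, the constant term is negative and the coefficient of $iy$ is positive. This parabola meets every ray from $0$ except the positive real axis. So (5.6) is all of $\mathbb C$.
- If $p=p_+$, the constant term vanishes, and (5.6) contains the closed right half-plane.
- The cases $p\le p_-$ follow from $\mu_-(z)=\mu_+(1-z)$.
- If $\beta=0$ and $\sigma=1-2/p$ satisfies $|\sigma|<\sigma_*$, the expression equals $(\sigma_*^2-\sigma^2)/4+y^2+i\sigma y$. Its largest argument has tangent $|\sigma|/\sqrt{\sigma_*^2-\sigma^2}$. So the arguments fill $[-\phi_p,\phi_p]$.

The reverse inclusions follow from Theorem 1(a) and (c). ∎

### Proof of (b)

**A radial ansatz.** First let $d=2$. Put $t=\log|x|$ and $\omega=x/|x|$, and let $\omega^\perp$ be $\omega$ rotated by $\pi/2$. Take smooth functions $g,\zeta,f>0$ and $0\le b\le1$ of $t$. Define
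$$Q=G=g\,(\omega\otimes\omega+\zeta^2\,\omega^\perp\otimes\omega^\perp),\qquad(\mathbf A\xi,\xi')=gb\,(B_+\ell\xi,\ell\xi'),$$
where now
$$\ell\xi=\Big(\sum_h\omega_h(\xi_h,\omega),\ \ \zeta\sum_h\omega_h^\perp(\xi_h,\omega^\perp)\Big).$$
Since $g|\ell\xi|^2\le|\xi|_G^2$, the inequalities in (H1) hold.

Let $u=f\omega$, $a=f'/f$ and $\Phi=(I+bB_+)(a,\zeta)^T$. The flux $\mathbf Q\nabla u$ has radial component $|x|^{-1}gf\,\Phi_1\omega$ and angular component $|x|^{-1}gf\zeta\,\Phi_2\omega^\perp$. Taking the divergence in polar coordinates gives
$$\operatorname{div}(\mathbf Q\nabla u)=Wu,\qquad W=e^{-2t}g\,\Omega,\qquad\Omega=\Big(\frac{g'}g+a\Big)\Phi_1+\Phi_1'-\zeta\Phi_2 .$$
We now choose the functions so that $u\in L^{p_+}$ and $\inf W>0$.

**Near the origin.** For $t\le0$ take $b=0$, $\zeta=1$ and $f=\exp(t+e^{2t})$. Then $u=xe^{|x|^2}$ and $\Phi_1=a=1+2e^{2t}>0$. If $g'=0$, then $\Omega=8e^{2t}+4e^{4t}>0$.

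**Near infinity.** For $t\ge T$ take $b=1$, $\zeta=2\eta$ and $a=-2z(t)$, where $z(t)=z_0\big(1+\frac3{4t}\big)$. Then $f^{p_+}$ is a multiple of $e^{-2t}t^{-3/2}$. Lebesgue measure has radial density $2\pi e^{2t}dt$, so $u\in L^{p_+}$.

Here $\Phi=2F^+(z(t))$. If $g'/g=2+2/t$, then (5.2) and (5.4) give
$$\Omega=-4\mu_+(z(t))+\frac4tF_1^+(z(t))+O(t^{-2})=\frac{-3F_*+4F_*}t+O(t^{-2}).$$
Fix $T\ge2$ so large that $\Phi_1>0$ and $\Omega\ge F_*/(2t)$ for $t\ge T$.

**The transition.** On $[0,1]$ move $(b,\zeta)$ from $(0,1)$ to $(1,2\eta)$, keeping $a>0$. Then
$$\Phi_1=(1+b\alpha/2)\,a+b(\alpha/2+\beta)\,\zeta>0.$$
On $[1,T]$ keep $b$ and $\zeta$ fixed. The condition $\Phi_1>0$ now says that $a$ lies in a fixed open half-line, which contains $a(1)$ and $a(T)$. Interpolate $a$ smoothly within this half-line. Thus $\Phi_1>0$ on all of $\mathbb R$.

Let $\gamma_0$ be smooth, equal to $0$ for $t\le0$ and to $2+2/t$ for $t\ge T$. Let $0\le\chi\in C_c^\infty(\mathbb R)$ equal $1$ on $[0,T]$. Define $g$ by $g'/g=\gamma_0+n\chi$. The second summand adds $n\chi\Phi_1\ge0$ to $\Omega$. So $\Omega>0$ everywhere if $n$ is large.

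The function $g$ is constant near the origin and is a multiple of $e^{2t}t^2$ near infinity. Hence the coefficients, $u$ and $W$ are smooth on $\mathbb R^2$. Moreover $W>0$ everywhere, and $W\to\infty$ at infinity. After multiplying $g$ by a constant we may assume $W\ge d$, where from now on $d\ge2$ is the dimension in the theorem.

**Conclusion.** Write points of $\mathbb R^d$ as $(x,y)\in\mathbb R^2\times\mathbb R^{d-2}$. Put $\varphi(y)=\prod_j\operatorname{sech}y_j$, with $\varphi=1$ if $d=2$. Then $\Delta\varphi/\varphi\ge-(d-2)$. Define
$$L=-\operatorname{div}_x(\mathbf Q\nabla_x\,\cdot\,)-\Delta_y+V,\qquad V=W+\frac{\Delta\varphi}\varphi-1\ge1 .$$
Condition (1.1) holds with $\psi=e+|x|^2+|y|^2$, because $|\nabla\psi|_G^2=4g|x|^2+4|y|^2$ and $g\le C\psi\log^2\psi$.

The nonzero smooth function $U=u(x)\varphi(y)$ lies in $L^{p_+}$ and solves $(1+L)U=0$. So $1+L_{p_+}$ is not injective. Also $U$ annihilates $(1+L^\dagger)C_c^\infty$, which is therefore not dense in $L^{p_-}$. ∎

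## 6. The domain: proof of Theorem 3

Condition (1.3) forces $p_-<p<p_+$. We first prove a pointwise bound, in the notation of Section 2.

Let $z=Pz$ and $y=M^*z$. Then $|y|_G\le\Lambda|z|_G$. Since $P^\perp z=P^\perp K_0z=0$ and $\|H-1-\alpha/2\|\le\alpha/2$, we also have $|P^\perp y|_G\le(\frac\alpha2+\beta)|z|_G$. For $p_-<s<p_+$, Lemma 4 and completing squares give
$$\operatorname{Re}(\mathbf Q\xi,T_s\xi+z)\ge-\frac{|Py|_G^2+(s-1)|P^\perp y|_G^2}{4(s-1)\delta_s}\ge-k_s|z|_G^2, \tag{6.1}$$
where
$$k_s=\frac{\Lambda^2+(s-2)_+(\frac\alpha2+\beta)^2}{4(s-1)\delta_s}.$$

By (1.3) there is $\gamma_1>\gamma$ with $(p-1)^2\gamma_1^2k_p<1$. For large $\lambda>0$, the function $W=v+\lambda$ satisfies $|\nabla W|_G\le\gamma_1W^{3/2}$.

Let $u\in C_c^\infty$. As in [1, 18], pair $(\lambda+L)u$ with $W^{p-1}|u|_\varepsilon^{p-2}u$. By (2.1), the gradient of this test function is
$$W^{p-1}|u|_\varepsilon^{p-2}(T_s\nabla u+z),\qquad z_h=(p-1)W^{-1}(D_hW)\,u .$$
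Here $z=Pz$ and $|z|_G^2\le(p-1)^2\gamma_1^2W|u|^2$. So (6.1) gives
$$\int\big(1-(p-1)^2\gamma_1^2k_s\big)W^p|u|_\varepsilon^{p-2}|u|^2\le\int|(\lambda+L)u|\,W^{p-1}|u|_\varepsilon^{p-2}|u| .$$

The exponent $s$ lies between $2$ and $p$, and it tends to $p$ on $\{u\ne0\}$ as $\varepsilon\to0$. Dominated convergence and Hölder's inequality yield
$$\|Wu\|_p\le C\|(\lambda+L)u\|_p.$$
Since $C_c^\infty$ is a core, this extends to $D(L_p)$. Thus $vu$, $Vu$ and $\operatorname{div}(\mathbf Q\nabla u)$ lie in $L^p$ for every $u\in D(L_p)$. The reverse inclusion is immediate. ∎

**Comparison with [1].** Theorem 4.2 of [1] requires $v_0=\inf v>0$ and
$$(p-1)^2\big(\gamma+C_\gamma v_0^{-3/2}\big)^2(1+c_0+2\mathscr C)^2<4\Theta,\qquad\Theta=\min(1,p-1)-2\mathscr C(1+2|p-2|).$$
For $\alpha=\beta=\mathscr C$ we have
$$\delta_p=1-\mathscr C\,\frac{(\sqrt{p-1}-1)^2+2|p-2|}{4\sqrt{p-1}}.$$
Hence $\min(1,p-1)\,\delta_p\ge\min(1,p-1)-\mathscr C|p-2|>\Theta$. The bracket in (1.3) is at most $\max(1,p-1)(1+c_0+2\mathscr C)^2$. So their condition implies (1.3).
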